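# FRED: Fredholm Regression of Effective Dynamics Locates Unseen Bifurcations at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Chemical media, tissues and fluids change their behavior as parameters vary, and the change often occurs where no data have been collected. Methods such as TRENDy predict these bifurcations from a few noisy spatial features, but without a guarantee that the prediction converges. We determine how accurately this can be done when an equilibrium loses stability in an unknown parabolic partial differential equation (PDE) with analytic parameter dependence. Our method, FRED (Fredholm Regression of Effective Dynamics), uses a linear program to fit the response of a single scalar feature to small perturbations. From $n$ noisy, randomly occluded videos, all recorded a fixed distance from the bifurcation, it locates the bifurcation with error $n^{-\alpha/2}$ up to logarithmic factors. The exponent $\alpha$ depends only on the geometry of parameter space, and for one parameter it is the harmonic measure of the training set. We prove that no method achieves a better exponent, even with adaptive experiments on a system whose nonlinearity is known. FRED also recovers the cubic coefficient that distinguishes gradual from abrupt onset and stripes from spots. The results are theoretical, and we report no experiments.

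## 1 Introduction

A uniform chemical mixture may start to oscillate, and a uniform tissue may break into stripes. An experimenter would like to know where in parameter space this will happen and what kind of state will appear. Typically the governing equation is unknown, the images are noisy and partly hidden, and the parameters of interest have not been visited.

Ricci et al. (2025) approached this problem with TRENDy, which reduces each frame to a few scattering coefficients, fits a parametric neural ODE to them, and applies numerical continuation. Their main finding is empirical. The fitted model locates bifurcations inside a held-out region, and its accuracy declines as the region widens or the images are occluded. This leaves open whether the error vanishes with more data, and how much of the decline is unavoidable.

One obstacle is that features of a PDE generally do not obey an ODE of their own. The second species of the Brusselator satisfies $v_t=D_v\Delta v+Bu-u^2v$. The states $(u,v)=(A+s\cos x,\,B/A)$ have the same spatial means for every $s$, yet the mean of $v_t$ is $-Bs^2/(2A)$.

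We therefore ask three things of a predictor. It should be *consistent* even when the features have no closed dynamics. It should be *agnostic* about the equation, the number of hidden species and the mode that will become unstable. Finally, it should be *efficient*, converging as fast as the holdout permits.

FRED meets these requirements. It rests on the fact that the response of a feature to a small perturbation has a generating function $P/Q$, where $Q$ is a Fredholm determinant. The coefficients of $P$ and $Q$ decay factorially and remain analytic in the parameters when eigenvalues collide or change order. We obtain:

- An estimator that locates a held-out bifurcation from one scalar feature at rate $n^{-\alpha/2}$, up to logarithms (Theorem 1).
- A lower bound with the same exponent for all estimators and adaptive designs (Theorem 2).
- A verification of the hypotheses for Hopf and Turing bifurcations of reaction–diffusion systems under unknown random occlusion (Proposition 3).
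- An estimator of the cubic normal form coefficient with the same exponent (Theorem 4).

## 2 Related work

**Learning across bifurcations.** TRENDy and SINDyCP (Nicolaou et al., 2023) demonstrate extrapolation numerically. King et al. (2026) prove that low-order coefficients of spectral submanifolds vary smoothly through a Hopf point, which justifies interpolating them. Chen & Inubushi (2026) bound the error of a reservoir readout extrapolated linearly from two parameter values. Their bound has a term that does not shrink with more data. They also suggest a link to analytic continuation, whose relevance to finite data they leave conjectural. We know of no published minimax rate for locating a PDE bifurcation across a fixed holdout.

**Forecasting from transients.** Extrapolating recovery from perturbations goes back to flutter testing (Zimmerman & Weissenburger, 1964) and was developed by Lim & Epureanu (2011). Extrapolating the leading eigenvalue can fail when another mode overtakes it (Ashwin et al., 2025). Sanders et al. (2026) study numerically how well a fitted cubic term predicts criticality. Katz et al. (2024; 2025) analyze the recovery of eigenvalues of a fixed linear parabolic equation by exponential fitting.

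**Analytic continuation and rational fitting.** Fractional power laws for extrapolating one observed analytic function are classical; see Demanet & Townsend (2019) and Trefethen (2020). Here the critical eigenvalue is unobserved and need not continue analytically to the training set. We show that the scalar exponent is attained nonetheless. We borrow the lifting of Carleman (1932), the linearized rational fit of Levy (1959), the cross-multiplication argument of Padé theory (Nuttall, 1970), and contour moments in the spirit of Delves & Lyness (1967).

## 3 Methods

Parameters $\theta$ range over $[-1,1]^k$. Training parameters lie in a set $E$, a finite union of closed boxes with nonempty interior. We search for a bifurcation along a line segment $H=\{\theta(\tau):0\le\tau\le1\}\subset[-1,1]^k\setminus E$. Let $D\subset\mathbb C^k$ be the product of $k$ open ellipses with foci $\pm1$ and semi-axis sum $R>1$.

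The PDE has a branch of equilibria $u^*(\theta)$. The deviation $v=u-u^*(\theta)$ lies in a separable real Hilbert space, whose complexification $X$ has open unit ball $\mathbb B$. Frames are one time unit apart. The map $F_\theta$ advances $v$ by one frame, and $T_\theta$ is its derivative at $0$. We measure one scalar feature of each frame, and $\Phi_\theta(v)$ denotes its expectation over noise and occlusion.

**(A1) Analyticity and smoothing.** We have $F_\theta=SG_\theta$, where $S:X'\to X$ is a fixed operator between separable Hilbert spaces with trace norm at most $M$, and $M\ge1$. The maps $G$ and $\Phi$ are holomorphic on $D\times\mathbb B$, with $\|G\|\le1$, $|\Phi|\le M$ and $G_\theta(0)=0$. All maps are real on real arguments.

For a parabolic PDE, $S$ is a multiple of the inclusion of one Sobolev space in another.

To record a video, we choose $\theta\in E$ and an amplitude $s\in[-1,1]$, and start from $v_0=s\xi$. The perturbation $\xi$ may be random, with a fixed unknown law and $\|\xi\|\le1$. Let $Y_j$ be the feature measured at frame $j+1$. The Schwarz lemma gives $\|F_\theta(v)\|\le M\|v\|$. Hence, for $|s|<M^{-j-1}$,

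$$\mathbb E Y_j=\mathbb E\,\Phi_\theta\big(F_\theta^{j+1}(s\xi)\big)=\sum_{p\ge0}y_j^{(p)}(\theta)\,s^p,\tag{1}$$

and this function is holomorphic and bounded by $M$. In this range we assume that $Y_j-\mathbb EY_j$ is sub-Gaussian with parameter $\sigma$. Videos are independent, but errors within a video may be dependent.

Fix a response order $p\ge1$, write $y_j=y_j^{(p)}$, and set

$$g_\theta(z)=\sum_{j\ge0}y_j(\theta)z^j .$$

Spatial averages call for $p=1$ and wavelet energies for $p=2$. Lemma 5 shows that $g_\theta=P_\theta/Q_\theta$ for entire functions whose Taylor coefficients are holomorphic on $D$ and satisfy

$$Q_0=1,\qquad |P_j(\theta)|,\ |Q_j(\theta)|\le K^{j+1}/j!,\qquad K=K(M,p).\tag{2}$$

Our second assumption says that the bifurcation is nondegenerate and visible in the feature.

**(A2) Regular crossing.** For some $\kappa\in(0,1)$ and $\tau^*\in[0,1-\kappa]$:

1. For $\tau\le\tau^*+\kappa$, the poles of $g_{\theta(\tau)}$ in $|z|\le1+\kappa$ are simple and at least $\kappa$ apart.
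2. For $\tau\le\tau^*$, the spectral radius of $T_{\theta(\tau)}$ is at most $1-\kappa(\tau^*-\tau)$.
3. For $\tau^*\le\tau\le\tau^*+\kappa$, the function $g_{\theta(\tau)}$ has a pole of modulus at most $1-\kappa(\tau-\tau^*)$ whose residue has modulus at least $\kappa$.

By Lemma 5, a pole in the open unit disc forces instability, so the equilibrium loses stability at $\theta^*=\theta(\tau^*)$. Eigenvalues repeated by symmetry are allowed, since they still give simple poles. No stability, spectral separation or visibility is assumed on $E$.

FRED knows the constants $M,R,\kappa$ but nothing else about the system. Given $n$ videos, set

$$N=\Big\lceil\frac{\log n}{\log\min(R,2)}\Big\rceil,\qquad \delta=\frac{N^{k+2p+3}}{\sqrt n},\qquad \rho_j=\tfrac14M^{-j-1}.$$

Let $\mathcal G$ be the union of the degree-$N$ tensor Chebyshev grids on the boxes of $E$.

*Step 1: measure.* Divide the videos equally among the triples $(\theta,j,s)$, where $\theta\in\mathcal G$, $0\le j\le N$, and $s$ is one of the $N+1$ Chebyshev points of $[-\rho_j,\rho_j]$. Average $Y_j$ within each triple and interpolate in $s$. Let $\hat y_j(\theta)$ be the coefficient of $s^p$.

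*Step 2: fit.* Find real polynomials $\hat P_j(\theta),\hat Q_j(\theta)$, $0\le j\le N$, of degree at most $N$ in each variable, with $\hat Q_0=1$ and

$$\Big|\sum_{i=0}^j\hat Q_i(\theta)\hat y_{j-i}(\theta)-\hat P_j(\theta)\Big|\le\delta K^j\qquad(\theta\in\mathcal G,\ j\le N).\tag{3}$$

Require their Chebyshev coefficients of multi-index $m$ to have modulus at most

$$2^kR^{-|m|}K^{j+1}/j!.\tag{4}$$

This is a linear program with $O(N^{k+1})$ variables and constraints, and any solution will do. Put $\hat P=\sum_j\hat P_jz^j$ and $\hat Q=\sum_j\hat Q_jz^j$.

*Step 3: locate.* Given $\theta$ and a center $z_0$, let $\mathcal C$ be the circle about $z_0$, with radius in $[\kappa/8,\kappa/4]$, that is farthest from the zeros of $\hat Q$. Break ties by the smallest radius, and compute

$$m_l=\frac1{2\pi i}\oint_{\mathcal C}z^l\,\frac{\hat P}{\hat Q}\,dz,\qquad l=0,1.\tag{5}$$

Let $z_0$ range over a fixed finite $\kappa/16$-net in the closed unit disc. Flag $\theta$ if some center gives $|m_0|\ge\kappa/2$ and $|m_1|\le|m_0|$. The estimate $\hat\tau$ is the first $\tau\in\{0,1/n,\dots,1\}$ for which $\theta(\tau)$ is flagged. If there is none, or Step 2 is infeasible, set $\hat\tau=0$.

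## 4 Results

**The optimal rate.** Write $\|h\|_E$ and $\|h\|_D$ for supremum norms, and define

$$\alpha(\theta)=\inf\Big\{\frac{\log|h(\theta)|}{\log\|h\|_E}:\ h\text{ holomorphic on }D,\ \|h\|_D\le1,\ 0<\|h\|_E<1\Big\}.$$

Lemma 6 shows that $\inf_H\alpha\in(0,1)$. For $k=1$ it also shows that $\alpha$ is the harmonic measure of $E$: the harmonic function on $D\setminus E$ equal to $1$ on $E$ and $0$ on $\partial D$.

**Theorem 1.** *Assume (A1) and (A2), and let $\alpha=\inf_{\theta\in H}\alpha(\theta)$. There are $C$ and $n_0$, depending only on $M,R,\sigma,\kappa,p,E,H$, such that for $n\ge n_0$, with probability at least $1-1/n$,*

$$|\hat\tau-\tau^*|\le C(\log n)^{2k+2p+3}\,n^{-\alpha/2}.$$

*If $k=1$, the same holds with $\alpha=\alpha(\theta^*)$.*

Neither the fit nor the event of probability $1-1/n$ depends on $H$. One fit therefore serves for a whole bifurcation manifold.

The proof studies $W=P\hat Q-\hat PQ$. Up to logarithms, its $j$th coefficient is at most $\delta C^j$ on $E$ and at most $C^j/j!$ on $D$. On $H$ it is therefore at most $\delta^\alpha C^j/(j!)^{1-\alpha}$. The remaining power of the factorial absorbs the exponential growth of the errors, and the sum over $j$ is of order $\delta^\alpha$.

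**Theorem 2.** *Fix $p\in\{1,2\}$, $\sigma>0$ and an interior point $\theta^\circ$ of $H$. Let $M$ be large enough and $\kappa$ small enough. Consider any estimator based on $n\ge2$ videos of at most $J$ frames, with $(\theta,s)\in E\times[-1,1]$ chosen adaptively for each video and independent $\mathcal N(0,\sigma^2)$ measurement errors. For each $\varepsilon>0$, some system satisfying (A1) and (A2) has*

$$|\hat\tau-\tau^*|\ge c_\varepsilon\,(nJ^3)^{-\alpha(\theta^\circ)/2-\varepsilon}$$

*with probability at least $1/4$. If $k=1$, the bound improves to $c\,(nJ^3)^{-\alpha(\theta^\circ)/2}(\log(nJ))^{-6}$. If in addition $E$ lies on one side of $H$ and $\tau$ increases away from $E$, this bound holds with $J$ replaced by $1$, for videos of any length. The constants are positive and independent of $n$, $J$ and the estimator.*

FRED uses $J=O(\log n)$. Its exponent is thus optimal among methods using videos of length $n^{o(1)}$. For one parameter and polylogarithmic lengths, the bounds match up to logarithms. The systems in the lower bound have a known nonlinearity and spatially constant solutions, and only a growth rate is unknown. Hidden modes, unknown kinetics and occlusion therefore cost nothing further in the exponent.

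The cost of the holdout can be made explicit. Let $k=1$, and suppose $D$ contains the disc of radius $r$ about $\theta^*$. Suppose $E$ contains the real points at distance between $\epsilon$ and $r$ from $\theta^*$, on both sides or on one side. Then, respectively,

$$\alpha(\theta^*)\ge1-\tfrac4\pi\arctan\tfrac{\epsilon}{r}\qquad\text{or}\qquad\alpha(\theta^*)\ge1-\tfrac4\pi\arctan\sqrt{\tfrac{\epsilon}{r}}.\tag{6}$$

For $\epsilon/r=0.1$ these bounds are about $0.87$ and $0.61$.

**Reaction–diffusion systems.** On a flat torus of any dimension, consider

$$u_t=\mathcal D\Delta u+f(u,\theta).\tag{7}$$

Here $\mathcal D$ is positive and diagonal, $f$ is polynomial in $u$, and the number of species is arbitrary. The coefficients of $f$ and a homogeneous equilibrium $u^*(\theta)$ are bounded and holomorphic on $D$.

Only the first species is seen, through a random mask $\chi$. This is the indicator of a set of positive measure, with a fixed unknown law, independent of $\xi$. Let $\tilde u$ be $\chi$ times the deviation of $u_1$ from its visible mean, and let $\psi$ be an integrable wavelet. Our two features are the *masked mean*, the spatial average of $\chi u_1$, and the *wavelet energy*, the spatial average of $|\tilde u\star\psi|^2$. The first is the zeroth-order coefficient used by TRENDy. The second is a first-order scattering coefficient with the modulus squared.

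The Fourier mode $q$ evolves under $A_q=\partial_uf(u^*,\theta)-|q|^2\mathcal D$. Suppose all modes are strictly stable for $\tau<\tau^*$, where $\tau^*\in(0,1)$. Suppose stability is lost on a single shell $|q|=q^*$, through one simple eigenvalue $\lambda$ of $A_q$ or one conjugate pair, with $d\operatorname{Re}\lambda/d\tau>0$. Let $\mathbf r,\mathbf l$ be right and left eigenvectors at $\theta^*$ with $\mathbf l^\top\mathbf r=1$, and assume $\mathbf r_1\neq0$. Write $\xi_q$ for the Fourier coefficients of $\xi$.

**Proposition 3.** *Equation (7) satisfies (A1) with either feature. It satisfies (A2), for some $\kappa>0$, in each of the following cases.*

- *(Hopf) We have $q^*=0$, $0<\operatorname{Im}\lambda<\pi$ and $\mathbf l^\top\mathbb E\xi_0\ne0$. The feature is the masked mean and $p=1$.*
- *(Turing) We have $q^*\ne0$ and $\lambda$ real. The field $\xi$ is stationary, and its critical Fourier coefficients have positive definite covariance. The feature is the wavelet energy, its expectation is nonzero on some critical mode $e^{iq\cdot x}$, and $p=2$.*

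**The Brusselator.** The equilibrium $(A,B/A)$ is bounded and holomorphic when $A$ stays away from $0$ on $D$. The reaction Jacobian is

$$\begin{pmatrix}B-1&A^2\\-B&-A^2\end{pmatrix}.$$

If, for example, $D_v\le D_u$, then every $A_q$ with $q\neq0$ has negative trace and positive determinant for $B\le1+A^2$. The first instability is then the Hopf curve $B=1+A^2$. Here $\mathbf r_1\neq0$, and $\mathbf l$ annihilates no nonzero real vector. FRED therefore recovers this curve from the occluded mean of one species. It suffices that $\mathbb E\xi_0\ne0$ and that there are more than two frames per period.

**Stripes or spots.** The cubic response determines what appears after the bifurcation.

**(A3) Cubic normal form.** The perturbation $\xi$ is deterministic. On the unit circle, $T_{\theta^*}$ has either one simple pair $\mu,\bar\mu$, with $|\mu^l-1|\ge\kappa$ for $1\le l\le4$, or one simple eigenvalue $\mu=1$. Its remaining spectrum lies in $|z|\le1-\kappa$. The map on the center manifold has normal form

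$$w\mapsto\mu w(1+c|w|^2)+O(|w|^4).$$

In the first case $w$ is complex and this form is automatic (Kuznetsov, 2004). In the second $w$ is real, and the form holds if a symmetry reverses $w$.

Let $\beta$ be the linear $w$-coordinate of $\xi$, and put $\Lambda=|\beta|^2\operatorname{Re}c$. The onset is supercritical if $\Lambda<0$ and subcritical if $\Lambda>0$.

Run FRED with $p=1$. Let $m_0,m_1$ be moments that flag $\theta(\hat\tau)$, and put $\hat\zeta=m_1/m_0$. Fit the same videos with $p=3$, and let $m_0',m_1'$ be the moments (5) of that fit at $\theta(\hat\tau)$, with center $\hat\zeta$. Define

$$\hat\Lambda=-\operatorname{Re}\frac{m_1'-\hat\zeta m_0'}{m_1}.$$

**Theorem 4.** *Assume (A1), (A2) with $p=1$, and (A3). With $\alpha$ as in Theorem 1 and $n$ large, with probability at least $1-1/n$,*

$$|\hat\Lambda-\Lambda|\le C(\log n)^{2k+9}\,n^{-\alpha/2}.$$

Consider a Turing bifurcation of (7) on a square torus, with critical wavevectors exactly $(\pm q^*,0)$ and $(0,\pm q^*)$. The amplitude equations are $\dot w_1=\lambda w_1+(c_1|w_1|^2+c_2|w_2|^2)w_1$ and its mirror image. Small stripes are stable when $c_2<c_1<0$, and a square lattice of spots is stable when $c_1<-|c_2|$ (Ermentrout, 1991).

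Use the probes $\mathbf e\cos q^*x$ and $\mathbf e(\cos q^*x+\cos q^*y)$ for a fixed vector $\mathbf e$. Choose a feature, such as a window average, for which the critical linear residue is nonzero for both. Each probe lies in an invariant symmetry subspace where the critical eigenvalue is simple, and a half-wavelength shift reverses the critical mode. Theorem 4 then estimates

$$\Lambda_1=\beta^2c_1,\qquad\Lambda_2=\beta^2(c_1+c_2).$$

Stripes are selected when $\Lambda_2<2\Lambda_1<0$, and spots when $2\Lambda_1<\Lambda_2<0$. In either case FRED predicts the pattern with probability tending to one, even if the uniform state is stable at every training parameter.

## 5 Discussion

A closed ODE for the features is not needed to predict a held-out bifurcation. Parabolic smoothing makes the response of one feature nearly rational, and fitting it jointly in time and parameters attains the best possible exponent.

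The guarantees have limits. FRED needs perturbations of controlled amplitude about an equilibrium, whereas TRENDy accepts general trajectories. It also needs the bounds $M,R,\kappa$, and the scattering modulus must be replaced by an analytic function such as its square. Our constants are large, so the theorems do not show that FRED is more accurate at the sample sizes used by Ricci et al.

The equilibrium branch must also persist analytically, which excludes folds. In particular, the Gray–Scott reference curve used by Ricci et al. is a fold of homogeneous states and is not covered. Folds, passive observation and adaptation to unknown $R$ are natural next problems.

## A Appendix

Constants $C$ may change from line to line. They never depend on $n$ or the frame index $j$.

### A.1 Standard facts

**(F1) Determinants** (Simon, 2005, Ch. 3). For a trace-class operator $L$, the function $\det(I-zL)$ is entire, and its zeros are the reciprocals of the nonzero eigenvalues of $L$. Its $j$th coefficient is holomorphic in $L$ and has modulus at most $\|L\|_1^j/j!$. The determinant is multiplicative.

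**(F2) Polynomials** (Trefethen, 2013, applied in each variable). If $h$ is holomorphic on $D$, its Chebyshev coefficient of multi-index $m$ has modulus at most $2^kR^{-|m|}\|h\|_D$. Truncation at degree $N$ in each variable therefore has error at most $CR^{-N}\|h\|_D$ on $[-1,1]^k$. The $m$th Chebyshev polynomial is bounded by $R^{|m|}$ on $D$. A polynomial of degree at most $N$ in each variable is bounded on a box by $CN^k$ times its maximum modulus on the Chebyshev grid. In one variable, Markov's inequality bounds its $p$th Taylor coefficient by $N^{2p}$ times its maximum modulus on $[-1,1]$.

**(F3) Two-constants theorem** (Ransford, 1995, §4.3). If $k=1$ and $\omega$ is the harmonic measure of $E$, then $|h(\theta)|\le\|h\|_E^{\omega(\theta)}\|h\|_D^{1-\omega(\theta)}$.

### A.2 The Fredholm form of the response

**Lemma 5.** *Under (A1), $g_\theta=P_\theta/Q_\theta$, where the coefficients $P_j,Q_j$ are holomorphic on $D$, real for real $\theta$, and satisfy (2). Every pole of $g_\theta$ is the reciprocal of a product of between $1$ and $p$ eigenvalues of $T_\theta$.*

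*Proof.* By polar decomposition, $S=S_1S_2$, where $S_2=|S|^{1/2}$ and both factors have Hilbert–Schmidt norm at most $\sqrt M$. Put $w_j=S_2G_\theta(v_j)$. Then $v_{j+1}=S_1w_j$ and $w_{j+1}=S_2G_\theta(S_1w_j)$. Expand

$$G_\theta(S_1w)=\sum_{b\ge1}\Gamma_bw^{\otimes b},\qquad\Phi_\theta(S_1w)=\Phi_\theta(0)+\sum_{b\ge1}\gamma_bw^{\otimes b}.$$

By Cauchy's estimate and polarization, the symmetric $b$-linear Taylor coefficient of $G_\theta$ has norm at most $e^b$. For an orthonormal basis $(e_i)$ of $X'$, it follows that

$$\sum_{i_1,\dots,i_b}\|\Gamma_b(e_{i_1}\otimes\dots\otimes e_{i_b})\|^2\le e^{2b}\Big(\sum_i\|S_1e_i\|^2\Big)^b\le e^{2b}M^b.$$

Thus $\Gamma_b$ is Hilbert–Schmidt on the Hilbert tensor power $X'^{\otimes b}$. In the same way, $\gamma_b$ is a bounded functional on that space.

Let $Z_j\in\bigoplus_{a=1}^pX'^{\otimes a}$ be the expected coefficient of $s^p$ in $(w_j,w_j^{\otimes2},\dots,w_j^{\otimes p})$. Since $w_j=O(s)$, tensor powers above $p$ do not contribute. Hence $Z_{j+1}=LZ_j$ and $y_j=\gamma Z_j$, where $\gamma=(\gamma_1,\dots,\gamma_p)$ and $L$ is block upper triangular with

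$$L_{ab}=S_2^{\otimes a}\sum_{b_1+\dots+b_a=b}\Gamma_{b_1}\otimes\dots\otimes\Gamma_{b_a}.$$

Each block is a product of two Hilbert–Schmidt operators. So $\|L\|_1$ is bounded in terms of $M$ and $p$, as are $\|\gamma\|$ and, by Cauchy's estimate, $\|Z_0\|$. These bounded families have holomorphic matrix entries and are therefore holomorphic in $\theta$ in their respective norms.

Now $g=\gamma(I-zL)^{-1}Z_0$. Set $Q=\det(I-zL)$ and $P=Qg$. The formula for a rank-one perturbation gives

$$zP(z)=\det(I-zL)-\det\big(I-z(L+Z_0\gamma)\big),$$

so (2) follows from (F1).

The diagonal blocks of $L$ are $(S_2\Gamma_1)^{\otimes a}$, and the spectrum of a tensor power consists of products of spectral values. Finally, $S_2\Gamma_1=S_2G_\theta'(0)S_1$ has the same nonzero eigenvalues as $T_\theta=S_1S_2G_\theta'(0)$. ∎

We take $K\ge(4M)^{p+1}$. Then $\rho_j^{-p}\le K^{j+1}$, and (1) gives $|y_j|\le K^{j+1}$.

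### A.3 The extrapolation exponent

**Lemma 6.**

*(a) If $\|h\|_E\le b_1$, $\|h\|_D\le b_2$ and $0\le a\le\min(\alpha(\theta),1)$, then $|h(\theta)|\le b_1^ab_2^{1-a}$.*

*(b) On $[-1,1]^k$, the function $\alpha$ has a positive lower bound, and it is less than $1$ off $E$.*

*(c) Let $k=1$ and $\theta\in[-1,1]\setminus E$. For each $m\ge2$ there is a holomorphic $h$, real on the real axis, with*

$$\|h\|_D\le1,\qquad\|h\|_E\le Cm^6e^{-m},\qquad|h(\theta)|\ge C^{-1}e^{-m\omega(\theta)},$$

*where $C$ is independent of $m$. Consequently $\alpha(\theta)=\omega(\theta)$.*

*Proof.* (a) This is trivial if $b_1\ge b_2$ or $h\equiv0$. Otherwise apply the definition of $\alpha$ to $h/b_2$.

(b) Choose a box $\prod_iI_i\subset E$, and let $\omega_i$ be the harmonic measure of $I_i$ in the ellipse. Applying (F3) in one variable at a time gives $\alpha(\theta)\ge\prod_i\omega_i(\theta_i)$, which is continuous and positive.

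For $\theta\notin E$, the polynomial $h(x)=1-\sum_i(x_i-\theta_i)^2/(4k+1)$ has $0<\|h\|_E<h(\theta)$. Dividing it by $2\|h\|_D$ shows that $\alpha(\theta)<1$.

(c) Map $D$ conformally onto the unit disc, preserving the real axis. The function $\omega$, extended by $1$ on $E$, is superharmonic and vanishes on the unit circle. It is therefore a Green potential,

$$\omega(z)=\int_EU(z,x)\,d\nu(x),\qquad U(z,x)=\log\Big|\frac{1-xz}{z-x}\Big|.$$

The density of $\nu$ is proportional to the jump of the normal derivative of $\omega$. By Schwarz reflection, in a square-root coordinate at each endpoint of $E$, this density has at worst inverse square-root singularities. In particular it lies in $L^{3/2}$.

Place a unit mass wherever $x\mapsto m\nu((-1,x])$ first reaches a positive integer. Call the resulting measure $\nu_m$, and let $h$ be the Blaschke product with these zeros. Then $-\log|h(z)|=\int U(z,x)\,d\nu_m(x)$.

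The distribution functions of $\nu_m$ and $m\nu$ differ by at most $1$. For real $z$, the function $\min(U(z,\cdot),\ell)$ vanishes at $\pm1$ and has total variation $2\ell$. Its integrals against the two measures therefore differ by at most $2\ell$.

For $z\in E$, take $\ell=3\log m$. Hölder's inequality gives $\int(U-\ell)_+\,d\nu\le Ce^{-\ell/3}=C/m$. Hence $-\log|h(z)|\ge m-C-6\log m$.

For $z=\theta$, take $\ell=\max_EU(\theta,\cdot)$. This gives $-\log|h(\theta)|\le m\omega(\theta)+C$.

Letting $m\to\infty$ shows that $\alpha\le\omega$, and (F3) gives the reverse inequality. ∎

To obtain (6), recall that the slit $[b,1)$ in the unit disc has harmonic measure $1-\frac4\pi\arctan\sqrt b$ at the origin. The map $z\mapsto z^2$ reduces two symmetric slits to one. The maximum principle bounds $\omega$ below by these harmonic measures.

### A.4 Accuracy of the fit

**Lemma 7.** *For large $n$, with probability at least $1-1/n$, Step 2 is feasible and every solution satisfies*

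$$\max_{|z|\le2}|P_\theta\hat Q_\theta-\hat P_\theta Q_\theta|\le C_aN^k\delta^a$$

*for all $\theta\in[-1,1]^k$ and all $a\in(0,1)$ with $a\le\alpha(\theta)$. The constant $C_a$ is bounded when $a$ stays away from $1$.*

*Proof. Responses.* Step 1 has at most $CN^{k+2}$ triples. By the sub-Gaussian tail bound and a union bound, with probability at least $1-1/n$ every average is within $CN^{(k+3)/2}n^{-1/2}$ of its mean. We work on this event, which does not depend on $p$.

As a function of $s/\rho_j$, the mean (1) is holomorphic and bounded by $M$ on the disc of radius $4$. Its Taylor polynomial of degree $N$ has error at most $M4^{-N}\le M/n$ on $[-1,1]$. Applying (F2) to the difference between that polynomial and the interpolant gives

$$|\hat y_j-y_j|\le C\rho_j^{-p}N^{2p+1}N^{(k+3)/2}n^{-1/2}\le CN^{-1}\delta K^j\quad\text{on }\mathcal G.\tag{A.1}$$

*Feasibility.* Truncate the Chebyshev series of the true $P_j$ and $Q_j$ at degree $N$. By (2) and (F2), the truncations satisfy (4) and have error at most $CK^j/(n\,j!)$ on the real cube. Since $\sum_iQ_iy_{j-i}=P_j$, the estimate (A.1) bounds their residual in (3) by $C(N^{-1}\delta+n^{-1})K^j$. This is at most $\delta K^j$ for large $n$.

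*Extrapolation.* Take any solution. By (4), $|\hat P_j|$ and $|\hat Q_j|$ are at most $CK^j/j!$ on the real cube and at most $CN^kK^j/j!$ on $D$. Let $W_j$ be the $j$th coefficient of $W=P\hat Q-\hat PQ$. The binomial theorem gives

$$\|W_j\|_D\le CN^k(2K)^j/j!\qquad(j\ge0).\tag{A.2}$$

For $\theta\in\mathcal G$ and $j\le N$, (3) and (A.1) bound the $j$th coefficient of $g\hat Q-\hat P$ by $C\delta K^j$. Since $W=Q(g\hat Q-\hat P)$, we also have $|W_j|\le C\delta K^j$ on $\mathcal G$.

Apply the grid bound in (F2) to the Chebyshev truncation of $W_j$. Using (A.2) and $N^kR^{-N}\le\delta$, we obtain

$$\|W_j\|_E\le CN^k(2K)^j\delta.\tag{A.3}$$

For $j>N$, (A.3) follows directly from (A.2), because $1/j!\le2^{-N}\le\delta$. Lemma 6(a) now yields

$$\sum_{j\ge0}2^j|W_j(\theta)|\le CN^k\delta^a\sum_{j\ge0}\frac{(4K)^j}{(j!)^{1-a}},$$

and the last series converges since $a<1$. ∎

### A.5 Locating the bifurcation

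The fitted function may have spurious poles, and $P$ and $Q$ may share zeros. The next lemma shows that neither spoils the moments.

**Lemma 8.** *Let $P,Q,\hat P,\hat Q$ be entire and bounded by $b$ on $|z|\le8$, with $Q(0)=\hat Q(0)=1$. Suppose $|P\hat Q-\hat PQ|\le\eta$ on $|z|\le2$. For each center $|z_0|\le1$ there is a circle $\mathcal C'$ about $z_0$, with radius in $(\kappa/16,\kappa/3)$, on which $|P/Q|\le C$ and for which*

$$\Big|m_l-\frac1{2\pi i}\oint_{\mathcal C'}z^l\frac PQ\,dz\Big|\le C\eta,\qquad l=0,1.$$

*Here $C$ depends only on $b$ and $\kappa$.*

*Proof.* Let $f$ be $Q$ or $\hat Q$. By Jensen's formula, $f$ has at most $d=\lfloor\log_2b\rfloor$ zeros $z_i$ in $|z|<4$. Divide $f$ by their Blaschke product for that disc. The quotient $f_1$ has no zeros there, and satisfies $|f_1|\le b$ and $|f_1(0)|\ge1$. Harnack's inequality for $\log(b/|f_1|)$ gives $|f_1|\ge b^{-2}$ on $|z|\le2$. Hence

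$$|f(z)|\ge b^{-2}\prod_i\frac{|z-z_i|}{6}\qquad(|z|\le2).\tag{A.4}$$

By the pigeonhole principle, $\mathcal C$ is at distance at least $r_0=\kappa/(16(d+1))$ from the zeros of $\hat Q$. Consider the concentric circles whose radius is within $r_0/2$ of that of $\mathcal C$. One of them, $\mathcal C'$, is at distance at least $r_0/(2(d+1))$ from the zeros of $Q$.

Moving the contour in (5) to $\mathcal C'$ crosses no zero of $\hat Q$. On $\mathcal C'$, (A.4) bounds $|Q|$ and $|\hat Q|$ below. Thus $|P/Q|\le C$ and $|\hat P/\hat Q-P/Q|\le C\eta$ there. ∎

*Proof of Theorem 1.* Work on the event of Lemma 7, and let $\eta=CN^k\delta^\alpha$. By (2) and (4), Lemma 8 applies uniformly on $H$.

Let $\tau\le\tau^*+\kappa$. The disc bounded by $\mathcal C'$ lies in $|z|\le1+\kappa$ and has diameter less than $\kappa$. By (A2.1) it contains at most one pole of $g_{\theta(\tau)}$, which is simple. If it contains none, then $m_0=O(\eta)$. If it contains a pole $\zeta$ with residue $r$, then

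$$m_0=r+O(\eta),\qquad m_1-\zeta m_0=O(\eta).\tag{A.5}$$

Suppose $\tau\le\tau^*$ is flagged. Since $|m_0|\ge\kappa/2$, for large $n$ there is a pole $\zeta$ inside $\mathcal C'$, and (A.5) gives $|\zeta|\le1+C\eta$. Lemma 5 and (A2.2) give $1/|\zeta|\le1-\kappa(\tau^*-\tau)$. Therefore $\tau^*-\tau\le C\eta$.

Now let $\tau^*+C'\eta\le\tau\le\tau^*+\kappa$. The pole in (A2.3) is within $\kappa/16$ of some center, so it lies inside the corresponding $\mathcal C'$. By (A.5), $|m_0|\ge\kappa/2$ and $|m_1/m_0|\le1-\kappa C'\eta+C\eta$. For $C'$ large enough, every such $\tau$ is flagged.

It follows that $|\hat\tau-\tau^*|\le C\eta+1/n$, which is the stated bound.

If $k=1$, then $\alpha=\omega$ is Lipschitz on $H$ and bounded away from $1$. We have already shown that $|\hat\tau-\tau^*|\le1/\log n$ for large $n$. On that window $\delta^{\alpha(\theta(\tau))}\le C\delta^{\alpha(\theta^*)}$. Repeating the argument there with $\eta=CN^k\delta^{\alpha(\theta^*)}$ proves the last claim. ∎

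### A.6 Reaction–diffusion systems

*Proof of Proposition 3.* Let $d$ be the spatial dimension, and take $X$ to be the Sobolev space $H^m$ with $m>d/2$, which is an algebra. For small initial data, the Picard iteration for Duhamel's formula converges on $0\le t\le1$, uniformly in $\theta\in D$. The time-one map is therefore holomorphic. Rescale the norm so that this holds on the unit ball.

The heat semigroup maps $H^l$ to $H^{l+1}$ with norm $O(t^{-1/2})$. Applying Duhamel's formula on $d+1$ nested time intervals shows that $F_\theta$ is bounded, and hence holomorphic, into $X'=H^{m+d+1}$. The inclusion $X'\to X$ is trace class because $\sum_q(1+|q|)^{-d-1}<\infty$. The two features are bounded polynomials in $v$, uniformly over masks. This proves (A1).

For (A2), choose a small neighborhood of $\tau^*$. On it, the noncritical eigenvalues of $T_\theta$, and their products with any eigenvalue, lie in a fixed disc of radius less than $1$. To the left of this neighborhood, the whole spectrum lies in such a disc, by compactness. The critical eigenvalues cross the unit circle transversally. It therefore suffices to check that the critical poles are simple and distinct, with continuous nonzero residues, and then to take $\kappa$ small.

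In the Hopf case, the critical part of $y_j$ is

$$\bar\chi\,\mathbf r_1\,(\mathbf l^\top\mathbb E\xi_0)\,e^{\lambda(j+1)}+\text{c.c.},$$

where $\bar\chi>0$ is the expected visible fraction. The poles $e^{-\lambda}$ and $e^{-\bar\lambda}$ are distinct and simple, with nonzero residues.

In the Turing case, the feature is a quadratic form in $v$, and distinct Fourier coefficients of $\xi$ are uncorrelated. Let $W_q\ge0$ be the expected wavelet energy of $e^{iq\cdot x}$. Then

$$y_j=\sum_qW_q\,\mathbb E\big|(e^{(j+1)A_q}\xi_q)_1\big|^2.$$

The critical part is $e^{2\lambda(j+1)}\,\mathbf r_1^2\sum_{|q|=q^*}W_q\,\mathbb E|\mathbf l^\top\xi_q|^2$. Its coefficient is positive, so it gives one simple pole, however many modes lie on the shell. ∎

### A.7 The lower bound

*Proof of Theorem 2.* Write $\theta^\circ=\theta(\tau^\circ)$, and choose a real affine function $\lambda_0$ with $\lambda_0(\theta(\tau))=\tau-\tau^\circ$. Let $h$ be holomorphic on $D$ and real on real arguments, with $\|h\|_D\le1$. Put $\lambda_1=\lambda_0+c_0h$.

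By Cauchy's estimate, we can fix $c_0>0$, independently of $h$, so that $\lambda_1(\theta(\tau))$ has slope in $[1/2,3/2]$ and a zero $\tau_1$ in a fixed compact subset of $(0,1)$. Then

$$|\tau_1-\tau^\circ|\ge\tfrac23c_0|h(\theta^\circ)|.\tag{A.6}$$

For $\lambda=\lambda_0$ and $\lambda=\lambda_1$, consider the two-species system

$$u_t=\Delta u+(\lambda(\theta)+i)u-|u|^2u,\qquad u=u_1+iu_2.$$

Let $\xi$ be a small positive constant. The feature is the mean of $u_1$ if $p=1$, and the mean of $|u|^2$ if $p=2$. The responses are $y_j=\xi\operatorname{Re}e^{(\lambda+i)(j+1)}$ and $y_j=\xi^2e^{2\lambda(j+1)}$, respectively. These formulas and Section A.6 show that both systems satisfy (A1) and (A2), with constants independent of $h$.

The solutions have the form $u=\varrho(t)e^{it}$, where $\dot\varrho=\lambda\varrho-\varrho^3$ and $|\varrho|\le C$. For $s\neq0$, the sensitivity $b=\partial_\lambda\log|\varrho|$ satisfies $\dot b=1-2\varrho^2b$ and $b(0)=0$. Hence $0\le b\le t$. At any training parameter, the two features at frame $j$ thus differ by at most $Cj\|h\|_E$.

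By the chain rule, the Kullback–Leibler divergence between the two adaptive experiments is at most $CnJ^3\|h\|_E^2/\sigma^2$. In the one-sided case, $\lambda_0$ and $\lambda_1$ are uniformly negative on $E$ once $c_0$ is small. Then $\varrho$ decays exponentially, and a constant replaces $J^3$.

Let $\Delta_n=c'(nJ^3)^{-1/2}$ with $c'$ small. If $\|h\|_E\le\Delta_n$, the divergence is at most $1/2$, so Pinsker's inequality bounds the total variation distance by $1/2$. Under one of the two systems, any estimator then errs by at least $|\tau_1-\tau^\circ|/2$ with probability at least $1/4$.

It remains to choose $h$. Take $h_0$ admissible in the definition of $\alpha(\theta^\circ)$, with ratio at most $\alpha(\theta^\circ)+2\varepsilon$. Multiply it by a phase so that $h_0(\theta^\circ)>0$. Let $m$ be the least integer with $\|h_0\|_E^m\le\Delta_n$, and set

$$h(\theta)=\tfrac12\Big(h_0(\theta)^m+\overline{h_0(\bar\theta)}^{\,m}\Big).$$

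Then $h(\theta^\circ)\ge c_\varepsilon\Delta_n^{\alpha(\theta^\circ)+2\varepsilon}$.

For $k=1$, use Lemma 6(c) instead, with $m=\log(1/\Delta_n)+6\log\log(1/\Delta_n)+C$. This gives $\|h\|_E\le\Delta_n$ and $|h(\theta^\circ)|\ge c\,\Delta_n^{\alpha(\theta^\circ)}(\log(1/\Delta_n))^{-6}$. In both cases (A.6) completes the proof. ∎

### A.8 The cubic coefficient

*Proof of Theorem 4.* We first express $\Lambda$ in terms of the true responses at $\theta^*$. Split the state into its critical and stable spectral parts. Subtract the cubic Taylor polynomial of the center manifold from the stable part, and put the critical part in normal form. In the resulting coordinates $(w,h)$, up to terms of order four, the map is

$$w\mapsto\mu w(1+c|w|^2)+R_1(w,h),\qquad h\mapsto T_{\mathrm{st}}h+R_2(w,h).$$

Here $T_{\mathrm{st}}$ has spectral radius less than $1$. Every term of $R_1$ and $R_2$ has degree at least two and contains a factor of $h$.

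Expand the orbit of $s\xi$ in powers of $s$, and proceed by induction on the order. The coefficients of $h_j$ through order three decay exponentially in $j$, so $R_1$ contributes only summable forcing. The coefficients of $s$, $s^2$ and $s^3$ in $w_j$ are therefore

$$\beta\mu^j,\qquad O(1),\qquad jc|\beta|^2\beta\mu^j+O(1).$$

Consequently, for some constant $b$,

$$y_j^{(1)}=b\mu^j+\text{c.c.}+o(1),\qquad y_j^{(3)}=(j+1)\,c|\beta|^2b\mu^j+\text{c.c.}+O(1).$$

The conjugate terms are omitted when $\mu=1$, and the $o(1)$ term is exponentially small.

At $\zeta=1/\mu$, the residue of $g^{(1)}$ is $r=-b\zeta$, which is nonzero by (A2.3). A meromorphic function with bounded Taylor coefficients has at most simple poles on the unit circle. So $g^{(3)}$ has at most a double pole at $\zeta$, and

$$\operatorname*{Res}_{z=\zeta}\,(z-\zeta)g^{(3)}(z)=c|\beta|^2b\zeta^2=-c|\beta|^2r\zeta.\tag{A.7}$$

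At the conjugate pole the same identity holds with $\bar c$ in place of $c$, which leaves $\Lambda$ unchanged.

Now let $\eta=(\log n)^{2k+9}n^{-\alpha/2}$. By (2) and Cauchy's estimate, the true $P$ and $Q$ are Lipschitz in $\theta$ on the real cube, uniformly for $|z|\le2$. Theorem 1 and Lemma 7 therefore give, for both $p=1$ and $p=3$,

$$\max_{|z|\le2}\big|P_{\theta^*}\hat Q_{\theta(\hat\tau)}-\hat P_{\theta(\hat\tau)}Q_{\theta^*}\big|\le C\eta.$$

Thus Lemma 8 compares the fitted moments directly with the true responses at $\theta^*$.

For $p=1$, the argument for (A.5) produces a pole $\zeta$ with $|\zeta|\le1+C\eta$, which is critical by (A3). It also gives $\hat\zeta=\zeta+O(\eta)$ and $m_1=r\zeta+O(\eta)$, where $|r|\ge\kappa/4$.

For $p=3$, Lemma 5 and (A3) show that every other pole is at distance at least $\kappa$ from $\zeta$. The circle $\mathcal C'$ about $\hat\zeta$ therefore encloses $\zeta$ and no other pole. Since $g^{(3)}$ is bounded on $\mathcal C'$, (A.7) gives $|c||\beta|^2\le C$ and

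$$m_1'-\hat\zeta m_0'=-c|\beta|^2r\zeta+O(\eta).$$

Dividing by $-m_1$ and taking real parts proves the theorem. ∎
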